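\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{fact}[teo]{Fact}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Cor}[teo]{Corollary}
\newtheorem{Question}[teo]{Question}
\newtheorem{claim}{Claim}[teo]
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{Notation}[teo]{Notation}
\newtheorem{defin}[teo]{Definition}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\en}{\mathbb N}
\newcommand{\zet}{\mathbb Z}
\newcommand{\ce}{\mathbb C}
\newcommand{\mm}{\mathfrak m}

\title{Traces and maximal ideals of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study maximal two-sided ideals of non-unital C*-algebras. Ozawa asked
whether such an ideal must be closed. We show that it need not be, even in a
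simple AF algebra or in the C*-algebra of a metabelian locally compact group.
The proof resembles the method of adding local solutions along a partition of
unity, by which Eagle and Vignati obtained saturation of quotients by
non-$\sigma$-unital ideals. We then relate non-closed maximal ideals to the
growth of traces along an approximate unit, and characterize their existence
for simple AF algebras with compact extremal boundary. We also determine
exactly which compact spaces occur as the boundary of such an example.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the maximal ideals of non-unital C*-algebras. Ideals are
two-sided and are not assumed to be closed, and a maximal ideal is one that is
maximal among all proper ideals. In a unital C*-algebra every maximal ideal is
closed, because the invertible elements form an open set. A non-unital
C*-algebra usually has many proper dense ideals, and Ozawa \cite{Ozawa} asked
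whether one of them can be maximal. Equivalently, he asked whether every
maximal ideal of a C*-algebra is closed.

The answer is positive for abelian algebras, and so is the answer to the
one-sided version of the question (see \cite{Green} and \cite{CDR}). For
two-sided ideals in general, the closest results that we know are structural.
Gardella and Thiel \cite{GT} proved that every proper dense ideal is contained
in a prime ideal. Gardella, Kitamura and Thiel \cite{GKT} proved that
semiprime ideals, and in particular maximal ones, share several features of
closed ideals: they are self-adjoint, hereditary and closed under roots of
positive elements. We answer Ozawa's question in the negative. The following
combines Corollaries \ref{cor:group} and \ref{cor:free} with Theorem
\ref{thm:CB} below.

\begin{teo}\label{thmA}
Each of the following has a maximal ideal which is not closed:
\begin{itemize}
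\item a simple separable AF algebra;
\item the C*-algebra of the locally compact group
$(\bigoplus_{\en}\zet/3\zet)\rtimes\prod_{\en}\zet/2\zet$;
\item the kernel of the trivial representation of $C^*(\mathbb F_2)$.
\end{itemize}
\end{teo}

Our method resembles that of Eagle and Vignati \cite[Section 3]{EV}, who
extended a theorem of Farah and Hart \cite{FH} by proving countable degree-$1$
saturation for quotients such as that of a II$_\infty$ factor by its Breuer
ideal. They cut an approximate unit into pieces which are sparse enough for
the given data, place a partial solution on each piece, and add these up. The
resulting errors lie in the ideal. We treat the equation
$a=\sum_{s\leq N}x_shy_s$ in a similar way, for a fixed $h$ and an arbitrary $a$.
There are two differences. First, the equation is not of degree $1$, so we remove
cross terms by giving the local solutions orthogonal ranges. Second, the ideal
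is not given in advance. It has to absorb the errors for all partitions at
once, and yet omit $h$. Like the Breuer ideal, it is defined by the size of
the traces of spectral projections. This is carried out in Section
\ref{sec:construction}.

What makes the construction work is a property of traces that we call
\emph{slow growth} (Definition \ref{def:slow}). Roughly, however much an
approximate unit is thinned out, some trace increases along it by a large
factor in steps of bounded ratio. In Section \ref{sec:simple} we show that
this is the right condition. The next statement is Theorem
\ref{thm:criterion}.

\begin{teo}\label{thmB}
Let $A$ be a simple AF algebra, and let $X$ be the set of its extremal traces,
normalized at a non-zero projection. If $A$ has a non-closed maximal ideal,
then $X$ has slow growth. If $X$ is compact, the converse holds.
\end{teo}

In particular, a stable simple AF algebra has no non-closed maximal ideal. We
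also find how complicated the trace space of an example has to be (Theorem
\ref{thm:CB}). We write $X^{(k)}$ for the $k$th Cantor--Bendixson derivative
of $X$.

\begin{teo}\label{thmC}
For a non-empty compact metrizable space $X$ the following are equivalent:
\begin{itemize}
\item $X$ is homeomorphic to the extremal boundary of a simple AF algebra with
a non-closed maximal ideal;
\item $X^{(k)}\neq\emptyset$ for every $k\in\en$.
\end{itemize}
\end{teo}

We close the introduction with the ring-theoretic meaning of these examples.
Every coset of a dense ideal contains an element of norm less than $1$, and
such an element is quasi-invertible. This gives the following.

\begin{fact}
If $\mm$ is a non-closed maximal ideal of a C*-algebra $A$, then $A/\mm$ is a
simple ring which is equal to its Jacobson radical.
\end{fact}

The first simple radical rings were constructed by S\k{a}siada (see \cite{SC})
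from non-commutative power series. Theorem \ref{thmA} shows that such rings
also occur as quotients of AF algebras. Two older ideas are present in our
arguments. The description of non-closed ideals through singular values goes
back to Calkin \cite{Calkin}. The comparison of blocks of an approximate unit
by means of traces was used by Elliott \cite{Elliott74} and Lin \cite{Lin} to
study ideals of multiplier algebras.

\section{Slow growth of traces}\label{sec:background}

Here we fix notation, reduce the problem to the construction of a suitable
pair $(I,h)$, and define the conditions on traces that are used later.

\begin{Notation}
We let $\en=\{0,1,2,\dots\}$. Ideals are linear subspaces. If $A$ is a
C*-algebra with unitization $\tilde A$ and $a\in A$, then $\gen a$ is the
ideal generated by $a$. It consists of the finite sums $\sum_sx_say_s$ with
$x_s,y_s\in\tilde A$. A \emph{trace} is a densely finite lower semicontinuous
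trace, extended without normalization to $M_\infty(A)=\bigcup_kM_k(A)$.
Murray--von Neumann subequivalence is denoted by $\precsim$. AF algebras are
separable.
\end{Notation}

\begin{Lemma}\label{lem:basic}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item A non-closed maximal ideal of $A$ is dense, and a dense ideal contains
every projection of $A$.
\item If $I$ is a dense ideal, $h\in A\setminus I$ and $A=I+\gen h$, then $I$
is contained in a non-closed maximal ideal.
\item If $A$ has a non-closed maximal ideal, then so does every C*-algebra
having $A$ as a quotient.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The closure of an ideal is an ideal, which gives the first assertion. If
$p$ is a projection and $\norm{x-p}<1$, then $pxp$ is invertible in $pAp$, so
$p\in\gen x$.

(2) By Zorn's lemma there is an ideal $\mm\supseteq I$ which is maximal among
the ideals omitting $h$. Any larger ideal contains $I$ and $h$, and so equals
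$A$. Thus $\mm$ is a maximal ideal. It is dense and proper, hence not closed.

(3) The preimage of a maximal ideal under a quotient map is maximal. The
preimage of a dense set is dense, since the map is open.
\end{proof}

\begin{remark}
A maximal ideal $\mm$ is also maximal among ring ideals, which is the
convention of \cite{GKT}. Indeed, the ideal $\{x:Ax\subseteq\mm\}$ contains
$\mm$ and is proper because $A=AA$, so it equals $\mm$. If $J\supsetneq\mm$ is
a ring ideal, it follows that $AJ\not\subseteq\mm$, and so
$J\supseteq\mm+\operatorname{span}AJ=A$. By \cite[Corollary B]{GKT}, $\mm$ is
self-adjoint.
\end{remark}

A trace $\tau$ on $A$ induces a normal semifinite trace $\bar\tau$ on
$\pi_\tau(A)''$, where $\pi_\tau$ is the associated representation. For
$a\in A$ and $t>0$ put
\[
\nu_\tau(a,t)=\bar\tau\bigl(\chi_{(t,\infty)}(|\pi_\tau(a)|)\bigr).
\]
This is non-increasing in $t$. We need the following standard properties of
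distribution functions.

\begin{fact}[{see \cite[Section 2]{FK}}]\label{fact:nu}
Let $a,b\in A$ and $s,t,K>0$.
\begin{enumerate}
\item $\nu_\tau(a+b,s+t)\leq\nu_\tau(a,s)+\nu_\tau(b,t)$.
\item $\nu_\tau(xay,Kt)\leq\nu_\tau(a,t)$ if $x,y\in\tilde A$ and
$\norm x\norm y\leq K$.
\item $\nu_\tau(a,t)\leq\tau(q)$ if $q\in A$ is a projection and
$\norm{a(1-q)}\leq t$.
\end{enumerate}
\end{fact}

\begin{Notation}\label{not:setting}
From now on $A$ has an approximate unit of projections
$e_0\leq e_1\leq\cdots$, and $e_{-1}=0$. We let $X$ be a non-empty set of
traces on $A$ such that $\tau(e_0)=1$ for all $\tau\in X$. For a projection
$p\in M_\infty(A)$ we write $\hat p$ for the function $\tau\mapsto\tau(p)$ on
$X$. Inequalities between such functions, strict or not, are meant at every
point. The letter $G$ always denotes a strictly increasing function from $\en$
to $\en$, and $C$ and $M$ denote positive integers.
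\end{Notation}

\begin{defin}
We say that $X$
\begin{itemize}
\item \emph{detects comparison} if $\hat p<\hat q$ implies $p\precsim q$, for
all projections $p,q\in M_\infty(A)$;
\item \emph{admits minima} if for all projections $r\in A$ and
$w\in M_\infty(A)$, and all $\epsilon>0$, there is a projection $q\leq r$ such
that $q\precsim w$ and $\hat q\geq\min(\hat r,\hat w)-\epsilon$.
\end{itemize}
\end{defin}

\begin{defin}\label{def:slow}
A \emph{$(C,G,M)$-run} is a triple $(\tau,m,n)$, with $\tau\in X$ and
$M\leq m\leq n$, such that
\[
\tau(e_{G(i)})\leq C\tau(e_i)\quad\text{for all }m\leq i\leq n,
\qquad\text{and}\qquad \tau(e_n)\geq M\tau(e_m).
\]
We say that $X$ has \emph{slow growth} if there is $C$ such that
$(C,G,M)$-runs exist for all $G$ and $M$.
\end{defin}

If $G\leq G'$ and $M\leq M'$, then every $(C,G',M')$-run is a $(C,G,M)$-run.
Slow growth therefore says that, for some $C$, the sets of $(C,G,M)$-runs form
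a filter base.

\section{Non-closed maximal ideals}\label{sec:construction}

The aim of this section is to construct a non-closed maximal ideal from a set
of traces with slow growth. We first exhibit an algebra with such traces.

\subsection*{Motivating example}

\begin{Notation}
Let $B=\ce\oplus M_2$ and $p=1\oplus e_{11}\in B$. Let $A_0$ be the inductive
limit of the algebras $B^{\otimes n}$, for $n\in\en$, under the maps
$x\mapsto x\otimes p$. Let $e_n$ be the image of the unit of $B^{\otimes n}$.
\end{Notation}

The traces $\sigma_0(\lambda\oplus x)=\lambda$ and
$\sigma_1(\lambda\oplus x)=\operatorname{Tr}(x)$ on $B$ both take the value
$1$ at $p$. Hence every $S\subseteq\en$ determines a trace $\tau_S$ on $A_0$,
the tensor product having $\sigma_1$ in the coordinates from $S$ and
$\sigma_0$ in the others. We have
\[
\tau_S(e_n)=2^{|S\cap[0,n)|}.
\]

\begin{prop}\label{prop:example}
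The set $X_0=\{\tau_S:S\subseteq\en\}$ admits minima and has slow growth. More
precisely, for all $G$ and $M$ there is a $(2,G,M)$-run $(\tau_S,m,n)$ with
$|S|\leq\min S$.
\end{prop}
\begin{proof}
Any two projections in $M_\infty(A_0)$ are equivalent to projections in
$M_\infty(B^{\otimes n})$, for some $n$. The values of the traces $\tau_S$ on
such a projection are its ranks in the simple summands of $B^{\otimes n}$.
Taking the smaller of two ranks in each summand shows that $X_0$ admits
minima.

Given $G$ and $M$, let $s_1=M$ and $s_{j+1}=G(s_j)+1$, and put
$S=\{s_1,\dots,s_M\}$. An interval $[i,G(i))$ contains at most one point of
$S$, so $\tau_S(e_{G(i)})\leq2\tau_S(e_i)$ for all $i$. Moreover
$\tau_S(e_M)=1$ and $\tau_S(e_{s_M+1})=2^M\geq M$. Thus $(\tau_S,M,s_M+1)$ is
a $(2,G,M)$-run.
\end{proof}

The example suggests how to proceed. If $S$ is sparse, then from the point of
view of $\tau_S$ almost every block of the approximate unit fits into a few
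copies of a much earlier $e_n$. A fixed strictly positive element $h$ is
bounded below on $e_n$, while a given $a\in A_0$ is very small on the late
block. So we can try to solve $a=\sum x_shy_s$ one block at a time.

\subsection*{Adding local solutions}

The next lemma passes from solutions on blocks to a global solution. Its point
is that the number of terms does not increase. For $d\in A$ and a column
$v\in M_{N,1}(A)$, we write $dv$ for the entrywise product.

\begin{Lemma}\label{lem:glue}
Let $a,d\in A$ and $N\geq1$. Suppose that we are given sequences of
projections $q_j\in A$, columns $v_j\in M_{N,1}(A)$ and elements $k_j\in A$
such that
\begin{enumerate}
\item $v_j^*v_j=q_j$, and $v_i^*v_j=0$ for $i\neq j$;
\item $dk_jv_j=v_j$;
\item $\sum_j(\norm{aq_j}\norm{k_j})^{1/2}<\infty$.
\end{enumerate}
Then $\sum_jaq_j$ converges in norm to an element of the form
$\sum_{s=1}^Nx_sdy_s$, with $x_s,y_s\in A$.
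\end{Lemma}
\begin{proof}
Discard the indices with $aq_j=0$. For the others $k_j\neq0$, and we put
$\lambda_j=(\norm{aq_j}/\norm{k_j})^{1/2}$. Define
\[
x=\sum_j\lambda_j^{-1}av_j^*\in M_{1,N}(A),\qquad
y=\sum_j\lambda_jk_jv_j\in M_{N,1}(A).
\]
Since $av_j^*=aq_jv_j^*$, the $j$th term of either series has norm at most
$(\norm{aq_j}\norm{k_j})^{1/2}$. So both series converge absolutely, and
\[
\sum_{s=1}^Nx_sdy_s=xdy=\sum_{i,j}\lambda_i^{-1}\lambda_j\,av_i^*v_j
=\sum_jaq_j.\qedhere
\]
\end{proof}

We are now in a position to prove the main result of the section.

\begin{teo}\label{thm:main}
Let $A$ and $X$ be as in Notation \ref{not:setting}. If $X$ admits minima and
has slow growth, then $A$ has a non-closed maximal ideal.
\end{teo}
\begin{proof}
Let $C$ witness slow growth, and put
\[
h=\sum_{n\in\en}2^{-n}(e_n-e_{n-1}).
\]
Let $I$ be the set of all $a\in A$ with the following property: for every
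$\epsilon>0$ there are $G$ and $M$ such that
\begin{equation}\label{eq:I}
\nu_\tau(a,\epsilon2^{-n})\leq\epsilon\,\tau(e_n)
\quad\text{for every $(C,G,M)$-run }(\tau,m,n).
\end{equation}
By Lemma \ref{lem:basic}(2), it is enough to prove the next two claims.

\begin{claim}
$I$ is a dense ideal, and $h\notin I$.
\end{claim}
\begin{proof}
The sets of runs form a filter base, so $I$ is an ideal by Fact
\ref{fact:nu}(1) and (2). If $M\geq k$ and $(\tau,m,n)$ is a $(C,G,M)$-run,
then for all $t>0$ we have
\[
\nu_\tau(e_k,t)\leq\tau(e_k)\leq\tau(e_m)\leq\tau(e_n)/M.
\]
Hence every $e_k$ lies in $I$, and $I$ is dense. Finally,
$\nu_\tau(h,2^{-n-1})=\tau(e_n)\geq1$ for all $\tau\in X$ and $n\in\en$. Since
runs exist for all $G$ and $M$, the element $h$ fails \eqref{eq:I} for
$\epsilon=1/2$.
\end{proof}

\begin{claim}
$A=I+\gen h$.
\end{claim}
\begin{proof}
Fix $a\in A$. Choose $n_0<n_1<\cdots$ such that
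$\norm{a(1-e_{n_{j+1}})}\leq8^{-n_j}$ for all $j$. Put $f_j=e_{n_j}$, and for
$j\geq2$ put $r_j=f_j-f_{j-1}$. Then
\begin{equation}\label{eq:blocks}
a=af_1+\sum_{j\geq2}ar_j,\qquad\norm{ar_j}\leq8^{-n_{j-2}}.
\end{equation}

We move as much as possible of each block $r_j$ into the unused part of $C$
copies of $f_{j-2}$. Since $X$ admits minima, we can choose, by recursion on
$j\geq2$, projections $q_j\leq r_j$ and columns $v_j\in M_{C,1}(A)$ such that
\[
v_j^*v_j=q_j,\qquad v_jv_j^*\leq w_j,\qquad
\hat q_j\geq\min(\hat r_j,\hat w_j)-2^{-j},
\]
where
\[
w_j=1_C\otimes f_{j-2}-\sum_{2\leq i<j}v_iv_i^*.
\]
Here $w_j$ is a projection, because the earlier range projections are pairwise
orthogonal and lie under $1_C\otimes f_{j-2}$.

Let $k_j=\sum_{n\leq n_{j-2}}2^n(e_n-e_{n-1})$. Then $hk_j=f_{j-2}$, so
$hk_jv_j=v_j$. Also $\norm{k_j}\leq2^{n_{j-2}}$, so by \eqref{eq:blocks} we
have $(\norm{aq_j}\norm{k_j})^{1/2}\leq2^{-n_{j-2}}$. Lemma \ref{lem:glue}
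gives
\[
b:=\sum_{j\geq2}aq_j\in\gen h.
\]

It remains to show that $a-b\in I$. For $l\geq1$ consider the projection
\[
p_l=f_l-\sum_{j=2}^lq_j=f_1+\sum_{j=2}^l(r_j-q_j).
\]
We have $(a-b)(1-p_l)=\sum_{j>l}a(r_j-q_j)$, and therefore
\begin{equation}\label{eq:tail}
\norm{(a-b)(1-p_l)}\leq2\cdot8^{-n_{l-1}}.
\end{equation}
For $l\geq2$ we have $\hat w_l=C\hat f_{l-2}-\hat f_{l-1}+\hat p_{l-1}$. Hence
\begin{align*}
\hat p_l=\hat p_{l-1}+\hat r_l-\hat q_l
&\leq\hat p_{l-1}+\max(0,\hat r_l-\hat w_l)+2^{-l}\\
&=\max(\hat p_{l-1},\hat f_l-C\hat f_{l-2})+2^{-l}.
\end{align*}
Since $p_1=f_1$, induction gives
\begin{equation}\label{eq:error}
\hat p_l\leq1+\max\Bigl(\hat f_1,\
\max_{2\leq j\leq l}(\hat f_j-C\hat f_{j-2})\Bigr).
\end{equation}

Let $\epsilon>0$. Put $G(i)=n_{i+2}$, so that $G(n_{j-2})\geq n_j$ for all
$j\geq2$. Choose $M\geq n_1$ with $(C+1)/M\leq\epsilon$ and
$2\cdot4^{-M}\leq\epsilon$. Let $(\tau,m,n)$ be a $(C,G,M)$-run, and let
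$l\geq1$ be least with $n_{l-1}\geq n$. For $2\leq j\leq l$ we have
$n_{j-2}<n$, and there are two cases:
\begin{itemize}
\item if $n_{j-2}\geq m$, then
$\tau(f_j)\leq\tau(e_{G(n_{j-2})})\leq C\tau(f_{j-2})$;
\item if $n_{j-2}<m$, then $\tau(f_j)\leq\tau(e_{G(m)})\leq C\tau(e_m)$.
\end{itemize}
Also $1\leq\tau(f_1)\leq\tau(e_m)$. So \eqref{eq:error} yields
\[
\tau(p_l)\leq(C+1)\tau(e_m)\leq\frac{C+1}M\,\tau(e_n)\leq\epsilon\,\tau(e_n).
\]
Since $n_{l-1}\geq n\geq M$, \eqref{eq:tail} yields
$\norm{(a-b)(1-p_l)}\leq2\cdot8^{-n}\leq\epsilon2^{-n}$. By Fact
\ref{fact:nu}(3), the element $a-b$ satisfies \eqref{eq:I}.
\end{proof}
This completes the proof of the theorem.
\end{proof}

Together with Proposition \ref{prop:example}, this answers Ozawa's question.

\begin{Cor}\label{cor:A0}
The AF algebra $A_0$ has a non-closed maximal ideal.
\end{Cor}

The property passes to every algebra that maps onto $A_0$. We record two
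instances.

\begin{Cor}\label{cor:group}
Let $\Gamma=(\bigoplus_\en\zet/3\zet)\rtimes\prod_\en\zet/2\zet$, where the
compact group $\prod_\en\zet/2\zet$ acts on the discrete group
$\bigoplus_\en\zet/3\zet$ by coordinatewise changes of sign. Then
$C^*(\Gamma)$ has a non-closed maximal ideal.
\end{Cor}
\begin{proof}
The group $\Gamma$ is the restricted product of copies of $S_3$ with respect
to a subgroup $K$ of order $2$. Let $p_K\in C^*(S_3)$ be the averaging
projection of $K$. The convolution algebra of locally constant compactly
supported functions on $\Gamma$ is dense in $L^1(\Gamma)$. It is the
increasing union of the finite-dimensional algebras $C^*(S_3)^{\otimes n}$
under the maps $x\mapsto x\otimes p_K$, so $C^*(\Gamma)$ is the limit of this
system. Omitting the sign representation gives a surjection
$C^*(S_3)\to\ce\oplus M_2$ which, in a suitable basis, sends $p_K$ to $p$.
Thus $A_0$ is a quotient of $C^*(\Gamma)$, and Lemma \ref{lem:basic}(3)
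applies.
\end{proof}

\begin{Cor}\label{cor:free}
The kernel of the trivial representation of $C^*(\mathbb F_2)$ has a
non-closed maximal ideal.
\end{Cor}
\begin{proof}
Every AF algebra is singly generated \cite{Thiel}, so $A_0$ is generated by
two self-adjoint contractions $a$ and $b$. The unitaries
$e^{ia},e^{ib}\in1+A_0$ define a surjection $C^*(\mathbb F_2)\to\tilde A_0$,
and the preimage of $A_0$ is the kernel of the trivial representation. Apply
Lemma \ref{lem:basic}(3).
\end{proof}

\section{Simple AF algebras}\label{sec:simple}

In this section we prove a converse to Theorem \ref{thm:main} and apply both
results to simple AF algebras. We start with the facts that we need about
their traces and projections.

\subsection{Preliminaries on dimension groups}

\begin{Notation}
Let $A$ be a simple AF algebra with an increasing approximate unit $(e_n)$ of
non-zero projections. Let $T$ be the set of traces with $\tau(e_0)=1$,
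identified with the compact convex set of states of $(K_0(A),[e_0])$. The set
$X$ of extreme points of $T$ is the \emph{extremal boundary} of $A$.
\end{Notation}

\begin{fact}[{see \cite{Blackadar}, \cite{EHS}, \cite[Chapter 14]{Goodearl}}]
\label{fact:AF}
Let $A$ be a simple AF algebra.
\begin{enumerate}
\item A non-zero element of $K_0(A)$ is positive if and only if it is strictly
positive on $T$, or equivalently on $X$. Projections $p,q\in M_\infty(A)$
satisfy $p\precsim q$ if and only if $[p]\leq[q]$.
\item If $A$ is not elementary and $X$ is compact, then the image of $K_0(A)$
in $C(X,\mathbb R)$ is uniformly dense.
\end{enumerate}
Moreover, every countable simple unperforated ordered abelian group with Riesz
interpolation is the ordered $K_0$-group of a stable simple AF algebra.
\end{fact}

\begin{fact}[{\cite{Brown}}]\label{fact:interp}
Let $A$ have real rank zero, let $d\in A$ be positive, and let $0<s<t$. Then
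there is a projection $g\in A$ such that
$\chi_{[t,\infty)}(d)\leq g\leq\chi_{(s,\infty)}(d)$ in $A^{**}$.
\end{fact}

\subsection{The criterion and the extremal boundary}

We will prove the following two theorems.

\begin{teo}\label{thm:criterion}
Let $A$ be a simple AF algebra with extremal boundary $X$. If $A$ has a
non-closed maximal ideal, then $X$ has slow growth. If $X$ is compact, the
converse holds.
\end{teo}

\begin{teo}\label{thm:CB}
A non-empty compact metrizable space $X$ is homeomorphic to the extremal
boundary of a simple AF algebra with a non-closed maximal ideal if and only if
$X^{(k)}\neq\emptyset$ for all $k\in\en$.
\end{teo}

\subsection*{Proof of Theorem \ref{thm:criterion}}

Suppose first that $X$ is compact. We check that it admits minima, so that
Theorem \ref{thm:main} gives the second assertion. This is clear if $A$ is
elementary, since then any two projections are comparable. Otherwise, let
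$r$ and $w$ be projections, which we may assume non-zero, and let
$\epsilon>0$. The function $g=\min(\hat r,\hat w)$ is continuous and strictly
positive. By Fact \ref{fact:AF}(2) there is $z\in K_0(A)$ whose image lies
strictly between $\max(g-\epsilon,0)$ and $g$. By Fact \ref{fact:AF}(1), $z$
is the class of a projection $q\leq r$, and $q\precsim w$.

Whether or not it is compact, $X$ detects comparison by Fact \ref{fact:AF}(1).
The first assertion is therefore a special case of the next proposition, which
does not need simplicity.

\begin{prop}\label{prop:necessary}
Let $A$ and $X$ be as in Notation \ref{not:setting}. Suppose that $A$ has real
rank zero and that $X$ detects comparison. If $A$ has a non-closed maximal
ideal, then $X$ has slow growth.
\end{prop}
\begin{proof}
Let $\mm$ be a non-closed maximal ideal, and suppose that slow growth fails.
For every $C$ choose $G_C$ and $M_C$ such that there is no $(C,G_C,M_C)$-run.
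Fix $a\in A\setminus\mm$ with $\norm a\leq1/4$. We will reach the
contradiction $a\in\mm$.

The numbers $t_i=\norm{a(1-e_i)}+2^{-i-2}$ are at most $1/2$ and decrease
strictly to $0$. Choose $G$ such that, for all $i$,
\begin{gather}
G(i)>i,\qquad G(i)\geq G_C(i)\ \text{ whenever }C\leq i,\notag\\
\norm{a(1-e_{G(i)})}\leq4^{-i}t_{i+2}^2.\label{eq:G}
\end{gather}
Put $r_0=e_{G(0)}$ and $r_i=e_{G(i)}-e_{G(i-1)}$ for $i\geq1$, and let
$b=\sum_it_i^{1/2}r_i\in A$. Since $A=\mm+\gen a$, we can write
\[
b=\sum_{s=1}^Nx_say_s+c,\qquad x_s,y_s\in\tilde A,\quad c\in\mm,\quad N\geq1.
\]
Let $K>0$ bound the numbers $\norm{x_s}\norm{y_s}$. Put $C=2N$ and $M=M_C$,
and choose $i_0\geq\max(C,M)$ such that $(NK+1)t_i<t_i^{1/2}$ for all
$i\geq i_0$. By Fact \ref{fact:nu}(3) we have $\nu_\tau(a,t_i)\leq\tau(e_i)$.
Hence, by Fact \ref{fact:nu}(1) and (2), for $i\geq i_0$ and $\tau\in X$,
\begin{equation}\label{eq:rank}
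\tau(e_{G(i)})\leq\nu_\tau\bigl(b,(NK+1)t_i\bigr)
\leq N\tau(e_i)+\nu_\tau(c,t_i).
\end{equation}

Let $d=c^*c+e_{i_0}$, which belongs to $\mm$ by Lemma \ref{lem:basic}(1). Fact
\ref{fact:interp} provides projections $g_i\in A$ with
\[
\chi_{[t_i^2,\infty)}(d)\leq g_i\leq\chi_{(t_{i+1}^2,\infty)}(d).
\]
These projections increase with $i$, and $\norm{d^{1/2}(1-g_i)}\leq t_i$. So
$\norm{c(1-g_i)}\leq t_i$ and $\norm{e_{i_0}(1-g_i)}\leq t_i<1$. From Fact
\ref{fact:nu}(3) and \eqref{eq:rank} we obtain
\begin{equation}\label{eq:g}
\hat e_{G(i)}\leq N\hat e_i+\hat g_i\quad\text{and}\quad
1\leq\hat e_{i_0}\leq\hat g_i\qquad(i\geq i_0).
\end{equation}

\begin{claim}
$\hat e_{G(n)}\leq2CM\hat g_n$ for all $n\geq i_0$.
\end{claim}
\begin{proof}
Fix $\tau\in X$. Call an index $i\geq i_0$ \emph{fast} if
$\tau(e_{G(i)})>C\tau(e_i)$. Since $C=2N$, \eqref{eq:g} shows that
$\tau(e_{G(i)})\leq2\tau(g_i)$ for every fast $i$. This settles the case where
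$n$ is fast.

Otherwise, let $m\geq i_0$ be least such that no index in $[m,n]$ is fast. We
have $m\geq M$, and $G\geq G_C$ on $[m,n]$. Since $(\tau,m,n)$ is not a
$(C,G_C,M)$-run, it follows that $\tau(e_n)<M\tau(e_m)$. If $m=i_0$, then
$\tau(e_m)\leq\tau(g_n)$ by \eqref{eq:g}. If $m>i_0$, then $m-1$ is fast, and
\[
\tau(e_m)\leq\tau(e_{G(m-1)})\leq2\tau(g_{m-1})\leq2\tau(g_n).
\]
In both cases $\tau(e_{G(n)})\leq C\tau(e_n)\leq2CM\tau(g_n)$.
\end{proof}

Let $L=2CM+1$. By the claim, $\sum_{i\leq j}\hat r_i<L\hat g_j$ for all
$j\geq i_0$. As $X$ detects comparison, we can choose, by recursion on
$j>i_0$, columns $v_j\in M_{L,1}(A)$ such that
\[
v_j^*v_j=r_j,\qquad v_jv_j^*\leq1_L\otimes g_j-\sum_{i_0<i<j}v_iv_i^*.
\]
Let $k_j=\varphi_j(d)$, where
$\varphi_j(\lambda)=\lambda/\max(\lambda,t_{j+1}^2)^2$. Then $dk_jg_j=g_j$, so
$dk_jv_j=v_j$. Moreover $\norm{k_j}\leq t_{j+1}^{-2}$, and
$\norm{ar_j}\leq4^{1-j}t_{j+1}^2$ by \eqref{eq:G}. Lemma \ref{lem:glue} now
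gives
\[
a(1-e_{G(i_0)})=\sum_{j>i_0}ar_j\in\gen d\subseteq\mm.
\]
Since $e_{G(i_0)}\in\mm$, we conclude that $a\in\mm$.
\end{proof}

This finishes the proof of Theorem \ref{thm:criterion}.

\begin{Cor}\label{cor:stable}
A simple AF algebra with no non-zero bounded trace has no non-closed maximal
ideal. In particular, this holds for stable simple AF algebras.
\end{Cor}
\begin{proof}
Fix $C$ and $i$. The open sets $\{\tau\in T:\tau(e_n)>C\tau(e_i)\}$ increase
with $n$ and cover the compact set $T$, so one of them equals $T$. Hence there
is $G$ with $\hat e_{G(i)}>C\hat e_i$ for all $i$, and there is no
$(C,G,1)$-run.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:CB}}

We begin with the construction of examples.

\begin{prop}
Let $X$ be compact and metrizable, with $X^{(k)}\neq\emptyset$ for all $k$.
Then there is a simple AF algebra with extremal boundary $X$ and a non-closed
maximal ideal.
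\end{prop}
\begin{proof}
The Schreier family
$\mathcal S=\{\emptyset\}\cup\{S\subseteq\en:S\neq\emptyset,\ |S|\leq\min S\}$
is a closed subset of $2^\en$ homeomorphic to the ordinal $\omega^\omega+1$.
If $X$ is uncountable, it contains a Cantor set. If it is countable, the
Mazurkiewicz--Sierpi\'nski theorem shows that it is homeomorphic to an ordinal
which is at least $\omega^\omega+1$. In both cases we may regard $\mathcal S$
as a closed subset of $X$. For $S\in\mathcal S$ define
\[
u_n(S)=2^{|S\cap[0,n)|}+1-2^{-n}.
\]
These functions are continuous, $u_0=1$, and $u_n<u_{n+1}$. Extending the
differences $u_{n+1}-u_n$ to strictly positive continuous functions on $X$, we
extend the $u_n$ to $X$ with the same three properties.

Let $H$ be a countable dense $\mathbb Q$-subspace of $C(X,\mathbb R)$
containing every $u_n$. Order $H$ by taking as positive elements $0$ and the
strictly positive functions. Then $H$ is simple and unperforated, and it has
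Riesz interpolation by density. The states of $(H,1)$ are given by the
probability measures on $X$. By Fact \ref{fact:AF} there is a stable simple AF
algebra $D$ with $K_0(D)=H$. Choose projections $e_0\leq e_1\leq\cdots$ in $D$
with $[e_n]=u_n$, and let $A$ be the closure of $\bigcup_ne_nDe_n$. Then $A$
is a simple AF algebra with $K_0(A)=H$. Its extremal boundary is $X$, and
$\hat e_n=u_n$.

On $\mathcal S$ we have $2^{|S\cap[0,n)|}\leq u_n(S)\leq2\cdot2^{|S\cap[0,n)|}$.
Therefore a $(2,G,2M)$-run $(\tau_S,m,n)$ for $A_0$ with $S\in\mathcal S$
gives a $(4,G,M)$-run $(S,m,n)$ for $A$. By Proposition \ref{prop:example},
$X$ has slow growth, and Theorem \ref{thm:criterion} applies.
\end{proof}

In view of Theorem \ref{thm:criterion}, the other direction of Theorem
\ref{thm:CB} is a consequence of the following.

\begin{prop}
Let $A$ be a simple AF algebra whose extremal boundary $X$ is compact. If
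$X^{(k)}=\emptyset$ for some $k\in\en$, then $X$ does not have slow growth.
\end{prop}
\begin{proof}
Fix $C$. Say that $i$ is \emph{$G$-slow} for $\tau$ if
$\tau(e_{G(i)})\leq C\tau(e_i)$. Call $Y\subseteq X$ \emph{$R$-tame} if there
are $G$ and $m_*$ such that $\tau(e_n)\leq R\tau(e_m)$ whenever $\tau\in Y$,
$m_*\leq m\leq n$, and every index in $[m,n]$ is $G$-slow for $\tau$. The
witnesses $G$ and $m_*$ may always be enlarged, so a finite union of $R$-tame
sets is $R$-tame. If $X$ is $R$-tame, then there is no $(C,G,M)$-run for
$M>\max(R,m_*)$. It therefore suffices to show, by induction on $k$, that
every closed $Y\subseteq X$ with $Y^{(k)}=\emptyset$ is $(8C^2)^k$-tame.

The case $k=0$ is vacuous. Suppose that $Y^{(k+1)}=\emptyset$, and put
$R=(8C^2)^k$. The space $Y$ is countable, hence $0$-dimensional, and $Y^{(k)}$
is finite. After splitting $Y$ into finitely many clopen pieces, we may assume
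that $Y^{(k)}=\{\sigma\}$. Choose relatively clopen sets
$Y=U_0\supseteq U_1\supseteq\cdots$ with intersection $\{\sigma\}$ such that
\[
\tfrac12\sigma(e_i)\leq\tau(e_i)\leq2\sigma(e_i)
\qquad(\tau\in U_j,\ i\leq j).
\]

\begin{claim}
There are $G_*$ and $m_*$ such that $\tau(e_j)\leq8C\tau(e_m)$ whenever
$\tau\in U_j$ and $m\geq m_*$ is $G_*$-slow for $\tau$.
\end{claim}
\begin{proof}
Only the case $m\leq j$ needs proof. If $\sigma$ is bounded, take any $G_*$,
and choose $m_*$ with $\sigma(e_{m_*})\geq\norm\sigma/2$. Then
$\tau(e_j)\leq2\norm\sigma\leq4\sigma(e_m)\leq8\tau(e_m)$.

If $\sigma$ is unbounded, let $m_*=0$, and choose $G_*$ with
$\sigma(e_{G_*(i)})>4C\sigma(e_i)$ for all $i$. If we had $G_*(m)\leq j$, then
$\tau(e_{G_*(m)})>2C\sigma(e_m)\geq C\tau(e_m)$, and $m$ would not be
$G_*$-slow for $\tau$. So $j<G_*(m)$, and $\tau(e_j)\leq C\tau(e_m)$.
\end{proof}

By the inductive hypothesis each $Y\setminus U_{j+1}$ is $R$-tame, say with
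witnesses $G_j$ and $m_j$. Choose $G\geq G_*$ such that
$G(i)\geq\max(G_j(i),m_j)$ whenever $j\leq i$. Let $\tau\in Y$ and
$m_*\leq m\leq n$, and suppose that every index in $[m,n]$ is $G$-slow for
$\tau$. We show that $\tau(e_n)\leq8C^2R\,\tau(e_m)$.

If $\tau=\sigma$, apply the claim with $j=n$. Otherwise
$\tau\in U_j\setminus U_{j+1}$ for some $j$. Put $l=\max(j,m)$. By the claim,
$\tau(e_l)\leq8C\tau(e_m)$, so we are done if $n\leq l$. If $n>l$, then $l$ is
$G$-slow for $\tau$, and $\tau(e_{G(l)})\leq8C^2\tau(e_m)$. So we are also
done if $n\leq G(l)$. In the remaining case every index in $[G(l),n]$ is
$G_j$-slow for $\tau$, and $G(l)\geq m_j$. Hence
$\tau(e_n)\leq R\,\tau(e_{G(l)})\leq8C^2R\,\tau(e_m)$.
\end{proof}

Theorem \ref{thm:CB} is proved, and with it the remaining item of Theorem
\ref{thmA}. Taking $X=\omega^\omega+1$ gives a simple example with only
countably many extremal traces.

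\section{Conclusions and questions}

For simple AF algebras with compact extremal boundary, Theorem
\ref{thm:criterion} decides when a non-closed maximal ideal exists.
Compactness was used only to approximate the minimum of two rank functions by
a rank function. Without it slow growth is still necessary, but our
construction does not apply.

\begin{Question}
Which simple AF algebras with non-compact extremal boundary have a non-closed
maximal ideal?
\end{Question}

The proof of Corollary \ref{cor:stable} relies on comparison of projections by
traces. We do not know whether stability alone is enough.

\begin{Question}
Is every maximal ideal of a stable C*-algebra closed?
\end{Question}

Finally, Lemma \ref{lem:glue} uses the fact that partial isometries are
contractions. The partial isometries needed for Corollary \ref{cor:group} may
have large norm in the group algebra, so the following is left open.

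\begin{Question}
Let $\Gamma$ be the group of Corollary \ref{cor:group}. Does $L^1(\Gamma)$
have a non-closed maximal ideal?
\end{Question}

\end{document}
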